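\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,url}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newcommand{\A}{\mathbf A}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\rN}{\mathrm N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
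\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\real}{Re}

\begin{document}
\title{A short proof of the Weyl law for algebraic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Petrow's asymptotic formula for the automorphic
characters of a torus, ordered by analytic conductor. The main term is obtained
in full generality. Our error term is unconditional and depends on the rank of
the unit group. It is smaller than the published unconditional error term in rank
at most one, and larger in higher rank. We also show that the published power
saving contradicts a recently announced theorem on smooth shifted primes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and statement of results}
Sarnak, Shin and Templier \cite{SST} posed the problem of counting the
automorphic representations of a reductive group by analytic conductor. For
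commutative groups it reads as follows.

\begin{question}
How does the measure of the set of automorphic characters of a torus with
analytic conductor at most $X$ grow with $X$?
\end{question}

Brooks and Petrow \cite{BP} treated the norm one tori of imaginary quadratic
fields. Brumley, Lesesvre and Mili\'cevi\'c \cite{BLM} treated $\Gm$ with a
different archimedean conductor. The general answer is due to Petrow \cite{P},
whose argument is the only one we know for arbitrary tori. It uses
Brascamp--Lieb inequalities, polymatroid intersection, the Lang--Weil bound,
zero-free regions, and the positivity of several Fourier transforms. The proof
below needs none of these.

Let $T$ be a torus of dimension $n\geq1$ over a number field $k$, with splitting
field $K$ and $G=\Gal(K/k)$. Write $X^*$ and $X_*$ for its lattices of characters
and cocharacters, and $\widehat T=\Hom(X_*,\C^\times)$. Fix an $m$-dimensional
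algebraic representation $r$ of ${}^LT=\widehat T\rtimes G$, and a Haar measure
$\nu$ on the group $\cA(T)$ of unitary characters of $T(k)\backslash T(\A)$. With
$\fc(\chi)=\fc(\chi,r)$ the analytic conductor (section \ref{s:LLC}), put
\[
N(X)=\nu(\{\chi\in\cA(T):\fc(\chi)\leq X\}).
\]
Let $M\subset X_*$ be the set of weights of $r|_{\widehat T}$, and $m_\mu$ the
multiplicity of $\mu\in M$. For $S\subseteq M$ put
\[
|S|=\sum_{\mu\in S}m_\mu,\qquad
D(S)=\bigcap_{\mu\in M\smallsetminus S}\ker\mu\subseteq\widehat T,\qquad
d(S)=\dim D(S).
\]
When $r|_{\widehat T}$ is faithful, let
\[
A=\max\Big\{\frac{d(S)+1}{|S|}:D(S)\neq\{1\}\Big\}.
\]
Finally, let $\varrho$ be the rank of the unit group
$U=(X_*\otimes\cO_K^\times)^G\subset T(k)$.

\begin{theorem}\label{MT1}
If $r|_{\widehat T}$ is faithful, there are a non-zero polynomial $P$ and $c>0$
such that
\[
N(X)=X^AP(\log X)+O\big(X^Ae^{-c\mathcal L(X)}\big),\qquad
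\mathcal L(X)=\begin{cases}
\log X&\text{if }\varrho=0,\\
\log X/\log\log X&\text{if }\varrho=1,\\
\sqrt{\log X\log\log X}&\text{if }\varrho\geq2.
\end{cases}
\]
Otherwise $N(X)=\infty$ for all large $X$.
\end{theorem}

Let $\Sigma$ be the set of $S$ with $D(S)\neq\{1\}$ and $d(S)+1=A|S|$. Let
$\widetilde\Sigma_0$ consist of the pairs $(S,y)$ with $S\in\Sigma$ and
$y\in\pi_0(D(S))$, where $y\neq1$ if $d(S)=0$. Take a common multiple $\lambda$
of the orders of all the groups $\pi_0(D(S))$, and a primitive $\lambda$th root
of unity $\zeta_\lambda$. Then $\widetilde G=\Gal(K(\zeta_\lambda)/k)$ acts on
$\widetilde\Sigma_0$ by
\begin{equation}\label{action}
g.(S,y)=(gS,(gy)^\gamma),\qquad\text{where }
g^{-1}\zeta_\lambda=\zeta_\lambda^\gamma .
\end{equation}
Let $b\geq1$ be the number of orbits.

\begin{theorem}\label{MT2}
The degree of $P$ is $b-1$.
\end{theorem}

These are \cite[Theorems 1.1 and 1.3]{P}, apart from the normalization of
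$\gamma$ (Example \ref{ex:twist}) and the error term. The error term stated in
\cite{P}, for every $\varrho$, is
\begin{equation}\label{VK}
O\big(X^A\exp(-c(\log X)^{3/5}(\log\log X)^{-1/5})\big),
\end{equation}
improving to $O(X^{A-\delta})$ under the Artin conjecture. For $\varrho=0$ we
obtain both claims with no hypothesis, and for $\varrho=1$ we improve on
\eqref{VK}. \emph{We do not obtain the power saving for $\varrho\geq1$, nor
\eqref{VK} for $\varrho\geq2$.} The next theorem gives the reason. It refers to
the following statement.
\begin{itemize}
\item[(S)] For each fixed $\eps>0$, there are $Q^{1-o(1)}$ primes $p\in(Q,3Q]$
such that $p-1$ has no prime factor above $Q^\eps$.
\end{itemize}

\begin{theorem}\label{MT3}
Let $T=\Gm$ and $r=\mathrm{id}$, so that $A=2$ and $P$ is constant.
\begin{enumerate}
\item Assume \textup{(S)}. For at least one of $k=\Q(\sqrt2)$, $\Q(\sqrt3)$,
$\Q(\sqrt6)$, there is no $\delta>0$ such that $N(X)=PX^2+O(X^{2-\delta})$.
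\item Suppose that $k$ is totally real and that the error term \eqref{VK} is
valid. If $Q$ is large and $x\neq1$ is any totally positive unit of logarithmic
height at most $Q^{10}$, then at most $Q\exp(-(\log Q)^{1/6})$ prime ideals with
norm in $(Q,3Q]$ divide $x-1$.
\end{enumerate}
\end{theorem}

\begin{rems}\leavevmode
\begin{enumerate}
\item Statement (S) is a quantitative form of a conjecture of Erd\H os
\cite{E56}. It follows from Theorem 1.2 of the recent preprint \cite{OAI}, whose
proof we have not checked. We use it only in Theorem \ref{MT3}(1). The Artin
hypothesis of \cite{P} holds for $\Gm$ \cite[Example 1.4]{P}, so (S) implies that
the power saving claimed there is false.
\item We do not know how to prove the conclusion of Theorem \ref{MT3}(2) in unit
rank two or more. Its analogue over $\Q$ is a uniform bound for the number of
small primes dividing $2^i-3^j$.
\item Both error terms in \cite{P} rest on Theorem 5.3 of that paper, which
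bounds certain Euler products uniformly in a unit $x$. Example \ref{ex:Gm} shows
that this uniformity fails. We use no result of \cite{P}.
\end{enumerate}
\end{rems}

\subsection{Examples}
\begin{example}\label{ex:Gm}
Let $T=\Gm$ and $r=\mathrm{id}$. Then $N(X)\sim PX^2$ counts Hecke characters.
The Euler product attached to a unit $x\neq1$ is
\[
\sum_{\fq}\frac1{\rN\fq^s}\sum_{\substack{\chi\bmod\fq\\\text{primitive}}}\chi(x)
=\frac1{\zeta_k(s)}\sum_{\fq\mid x-1}\frac{\varphi(\fq)}{\rN\fq^s}.
\]
If $\varrho\geq1$, every $\fq$ divides $x-1$ for some unit $x\neq1$. Hence for
each real $s\in(1,2]$ the right side is unbounded in $x$.
\end{example}

\begin{example}\label{ex:twist}
Let $k=\Q$ and $K=\Q(\zeta_5)$, and let $\zeta_5\mapsto\zeta_5^2$ act on
$X_*=\Z[i]$ as multiplication by $i$. Give $r$ the weights $i^j$ once each and
the weights $(2+i)i^j$ three times each. Then $A=1/4$ is attained only at
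$S=\{\pm1,\pm i\}$, and $D(S)$ is isomorphic as a Galois module to the fifth
roots of unity. The action \eqref{action} is trivial, so $b=4$. Taking $\gamma$
to be the cyclotomic character, as in \cite{P}, would give two orbits. The
inverse character also appears in \cite{Al}.
\end{example}

\subsection{Outline of the proof}
Up to a finite class group, an automorphic character is a collection of local
characters whose product is trivial on $U$. As in \cite{P}, we detect this
condition by a sum over $x\in U$ of Euler products $Z(s,x)$. There are four
steps.
\begin{enumerate}
\item The local factors converge slightly to the left of $s=A$. The familiar
greedy choice of a basis among the weights proves this at all places at once
(section \ref{s:conv}).
\item At good places the local factor counts points in the fibers of a map of
tori. This idea is from \cite[\S3.2]{P}, but we choose a map with finite fibers
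(section \ref{s:unram}). The resulting Galois representations are monomial, so
only Hecke $L$-functions occur (section \ref{s:Euler}). Alberts \cite{Al} has a
similar factorization for the cohomology of finite Galois modules.
\item We count characters that are \emph{nearly} trivial on $U$. This barely
changes the count, and it makes the sum over $x$ converge with no information on
archimedean Fourier transforms (section \ref{s:smooth}).
\item Dropping the condition on $U$ altogether changes $X$ by a bounded factor.
This gives the degree of $P$ and the non-faithful case (section \ref{s:end}).
\end{enumerate}
Section \ref{s:limits} proves Theorem \ref{MT3} and is not needed for the other
results.

\section{Background and notation}
We write $B^\wedge$ for the Pontryagin dual of $B$, and $\sigma=\real(s)$. The
letters $C,c$ denote positive constants which may change from line to line. They
and all implied constants may depend on $T,r,\nu$.

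\subsection{Tori}\label{s:tori}
Let $\Lambda_S\subseteq X_*$ be the subgroup generated by $M\smallsetminus S$.
Then $D(S)=\Hom(X_*/\Lambda_S,\C^\times)$, and $r|_{\widehat T}$ is faithful
exactly when $\Lambda_\varnothing=X_*$. In that case $A$ has denominator at most
$m$, so
\begin{equation}\label{gap}
d(S)-A|S|=-1\ \text{ if }S\in\Sigma,\qquad
d(S)-A|S|\leq-1-\tfrac1m\ \text{ if }S\notin\Sigma,\ D(S)\neq\{1\}.
\end{equation}

Let $T_S$ be the $K$-torus with cocharacter lattice $\Lambda_S$, and
$\alpha_S:T_S\to T$ the map given by inclusion. An element $g$ of
$G_k=\Gal(\overline k/k)$ carries
$T_S(\overline k)=\Lambda_S\otimes\overline k^\times$ to $T_{gS}(\overline k)$,
and $\alpha_S$ descends to any field whose Galois group preserves $S$. Over an
algebraically closed field of characteristic not dividing $\lambda$, the image of
$\alpha_S$ is the common kernel of the characters in
$\Lambda_S^\perp\subseteq X^*$, and
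\begin{equation}\label{kernel}
\ker\alpha_S\simeq(X_*/\Lambda_S)_{\rm tors}\otimes\langle\zeta_\lambda\rangle,
\qquad
(\ker\alpha_S)^\wedge\simeq\Hom(\langle\zeta_\lambda\rangle,\pi_0(D(S))).
\end{equation}
Here $\mu\otimes\zeta$ corresponds to the point $(\lambda\mu)\otimes\zeta$ of
$T_S$.

\subsection{Local Langlands correspondence, local conductors}\label{s:LLC}
Let $v$ be a place of $k$ and $F=k_v$. If $v$ is finite, let $L$ be a completion
of $K$ above $v$, let $e_v$ be the ramification index of $L/F$, let $q=q_v$ be
the size of the residue field of $F$, and let $H_v$ be the maximal compact
subgroup of $T(F)$. If $v$ is archimedean, let $L=\C$ and $H_v=T(F)$. Put
$G_v=\Gal(L/F)$, and extend the normalized absolute value $|\cdot|_v$ of $F$
to $L$.

A character $\chi\in T(F)^\wedge$ has a Langlands parameter $W_F\to{}^LT$. Its
composition with $r$ is a representation $r_\chi$ of the Weil group. For finite
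$v$ put $\fc_v(\chi)=q^{a(r_\chi)}$, where $a$ is the Artin conductor. For
archimedean $v$ write $L(s,r_\chi)=\prod_j\Gamma_{F_j}(s+\kappa_j)$ with
$F_j\in\{\R,\C\}$ as in \cite[\S3]{Tate}, and put
$\fc_v(\chi)=\prod_j(1+|\kappa_j|)^{[F_j:\R]}$. The analytic conductor is
$\fc=\prod_v\fc_v\geq1$. The definition in \cite{P} has an additional constant
factor, which only rescales $X$.

For $\mu\in X_*$ let $\chi_\mu=\chi\circ\Nm_{L/F}\circ\mu$, a character of
$L^\times$. We need two standard compatibilities of the correspondence
\cite{La,Yu}.
\begin{itemize}
\item[(L1)] The restriction of $r_\chi$ to $W_L$ is
$\bigoplus_{\mu\in M}\chi_\mu^{\oplus m_\mu}$.
\item[(L2)] For $\beta\in(X^*)^{G_v}$ and $t\in\R$, multiplying $\chi$ by
$|\beta|_v^{it}$ multiplies its parameter by $w\mapsto\beta(\|w\|^{it})$, where
$\beta$ is viewed as a cocharacter of $\widehat T$.
\end{itemize}

\begin{lemma}\label{cond}
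\begin{enumerate}
\item For finite $v$, the number $\fc_v(\chi)$ depends only on $\chi|_{H_v}$, and
$a(r_\chi)\geq e_v^{-1}\sum_\mu m_\mu a(\chi_\mu)$, with equality if $e_v=1$.
\item For archimedean $v$, with $d\chi_\mu$ the differential of $\chi_\mu$ at $1$,
\[
\fc_v(\chi)\asymp\prod_{\mu\in M}(1+\|d\chi_\mu\|)^{m_\mu[F:\R]},\qquad
\log\fc_v(\chi|\beta|_v^{it})=\log\fc_v(\chi)+O_\beta(|t|).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In (L2) the group $\beta(\C^\times)$ is central in $\widehat T\rtimes G_v$. So
$r_\chi$ is a direct sum of pieces, each of which is twisted by
$\|\cdot\|^{it'}$ for some $t'\ll_\beta|t|$. This preserves the Artin conductor
and moves each $\kappa_j$ by $O_\beta(|t|)$. For finite $v$, every character of
$T(F)/H_v$ is a product of characters $|\beta|_v^{it}$. This proves the first and
last claims.

For finite $v$ we have
$a(r_\chi)=\sum_{j\geq0}[I_0:I_j]^{-1}\operatorname{codim}r_\chi^{I_j}$, where
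the $I_j$ are the ramification groups of a large finite quotient of inertia
\cite[Ch.~VI]{Serre}. Passing to $L$ intersects each $I_j$ with a subgroup of
index $e_v$ in $I_0$. This multiplies the sum by at most $e_v$, and preserves it
if $e_v=1$. Now apply (L1).

For archimedean $v$, an irreducible summand of $r_\chi$ restricts on $\C^\times$
to $[F_j:F]$ characters of the form $(z/|z|)^{\pm l}|z|^{2it}$, and it has
$\kappa_j=|l|/2+it+O(1)$. Apply (L1) again.
\end{proof}

\section{Local theory}
In this section $r|_{\widehat T}$ is faithful. For $x\in H_v$ put
\[
Z_v(s,x)=\int_{H_v^\wedge}\chi(x)\fc_v(\chi)^{-s}\,d\chi,
\]
where $d\chi$ is a Haar measure, equal to counting measure when $v$ is finite.

\subsection{Local conductor zeta function, convergence}\label{s:conv}
Put $\sigma_0=A-1/m$. It is positive because $A\geq(n+1)/m$. By \eqref{gap} we
have $d(S)\leq\sigma_0|S|$ for every $S$.

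\begin{lemma}\label{conv}
At every place $v$, the integral $Z_v(s,x)$ converges absolutely for
$\sigma>\sigma_0$.
\end{lemma}
\begin{proof}
In this proof constants may depend on $v$. Let $\ft=(X_*\otimes L)^{G_v}$ be the
Lie algebra of $T(F)$. Let $\ft_0$ be $\ft$ itself if $v$ is archimedean, and a
small lattice in $\ft$ otherwise. Then $\exp(\ft_0)$ has finite index in $H_v$.
Fix a non-trivial additive character $\psi$ of $F$. For each $\chi$ there is $z$
in the dual space $\ft^*$ with $\chi(\exp y)=\psi(\langle z,y\rangle)$ on
$\ft_0$. Put $z_\mu=\langle z,\mu\rangle\in L$. For $u$ in a fixed neighborhood
of $0$ in $L$,
\[
\chi_\mu(\exp u)=\psi(\Tr_{L/F}(uz_\mu)).
\]
Thus $|z_\mu|_v\ll q^{a(\chi_\mu)/e_v}$ for finite $v$, and
$|z_\mu|_v\asymp\|d\chi_\mu\|^{[F:\R]}$ for archimedean $v$. In both cases Lemma
\ref{cond} gives
\[
\fc_v(\chi)\gg\Pi(z):=\prod_{\mu\in M}\max(1,|z_\mu|_v)^{m_\mu}.
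\]
The homomorphism $\chi\mapsto z$ has finite kernel. It maps onto
$\ft^*/\ft_0^\perp$ for finite $v$, and onto a closed subgroup of $\ft^*$ for
archimedean $v$. Bounded translations change $\Pi$ by bounded factors. It
therefore suffices to show that $\int_{\ft^*}\Pi(z)^{-\sigma}dz<\infty$.

Given $z$, list $M$ in increasing order of $|z_\mu|_v$, and keep each weight that
is linearly independent of those before it. This gives a basis
$\mu_1,\dots,\mu_n$ of $X_*\otimes\Q$. For $t\geq1$, the set
$S_t=\{\mu:|z_\mu|_v>t\}$ contains exactly $d(S_t)$ of the $\mu_i$. Integrating
$d(S_t)\leq\sigma_0|S_t|$ against $dt/t$ over $[1,\infty)$, we get
\[
\prod_{i=1}^n\max(1,|z_{\mu_i}|_v)\leq\Pi(z)^{\sigma_0}.
\]
Only finitely many bases occur. For each of them, expand the forms
$z\mapsto z_{\mu_i}$ in a basis of $L/F$. Since the determinant is multilinear,
we can choose one coordinate $u_i$ of each $z_{\mu_i}$ so that $u_1,\dots,u_n$
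are $F$-linear coordinates on $\ft^*$. As $|u_i|_v\ll|z_{\mu_i}|_v$,
\[
\int_{\ft^*}\Pi(z)^{-\sigma}dz\ll
\Big(\int_F\max(1,|u|_v)^{-\sigma/\sigma_0}du\Big)^n<\infty.\qedhere
\]
\end{proof}

\subsection{Local conductor zeta function, unramified case}\label{s:unram}
Call a finite place $v$ \emph{good} if $e_v=1$, $v\nmid\lambda$ and $q>4^{m+1}$.
Let $v$ be good, with residue extension $\ell/f$. Let
$\cO_L^\times=\cO_L^{(0)}\supset\cO_L^{(1)}\supset\cdots$ be the usual
filtration. For a $G_v$-stable set $S$ put
$T_S^{(j)}=(\Lambda_S\otimes\cO_L^{(j)})^{G_v}$. We omit the subscript when
$S=\varnothing$, so that $T^{(0)}=H_v$.

The $G_v$-modules $\Lambda_S\otimes\ell^\times$ and $\Lambda_S\otimes\ell$ are
cohomologically trivial, by Lang's theorem and the normal basis theorem. Hence so
is $\Lambda_S\otimes\cO_L^{(j)}$. We obtain the standard facts on unramified tori
(see \cite{Ono}): the norm $\Lambda_S\otimes\cO_L^{(j)}\to T_S^{(j)}$ is
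surjective, and
\[
T_S^{(j)}/T_S^{(j+1)}=\begin{cases}
T_S(f),\ \text{of order }\det(q-\mathrm{Fr}\mid\Lambda_S)
=q^{n-d(S)}(1+O(q^{-1})),&j=0,\\
(\Lambda_S\otimes\ell)^{G_v},\ \text{of order }q^{n-d(S)},&j\geq1.
\end{cases}
\]
Let $n_v(S,x)\leq\lambda$ be the number of points of $T_S(f)$ that $\alpha_S$
maps to the reduction of $x$. Put $\delta_0=1/(4m^2)$.

\begin{lemma}\label{unram}
Uniformly for good $v$, $x\in H_v$ and $\sigma\geq A-\delta_0$,
\[
Z_v(s,x)=1+\sum_{\substack{S\in\Sigma\\G_vS=S}}
\big(n_v(S,x)-\mathbf 1_{d(S)=0}\big)q^{d(S)-s|S|}+O(q^{-1-1/(2m)}).
\]
\end{lemma}
\begin{proof}
For $\chi\in H_v^\wedge$, let $S_j$ be the set of $\mu\in M$ such that $\chi_\mu$
is non-trivial on $\cO_L^{(j)}$. These sets decrease with $j$ and are
$G_v$-stable. By Lemma \ref{cond}, $\fc_v(\chi)=\prod_jq^{|S_j|}$. Since
$\mu\mapsto\chi_\mu$ is a homomorphism, $S_j\neq\varnothing$ implies
$\Lambda_{S_j}\neq X_*$, that is, $D(S_j)\neq\{1\}$.

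Let $S$ be $G_v$-stable. By surjectivity of the norm, $S_j\subseteq S$ if and
only if $\chi$ is trivial on $\alpha_S(T_S^{(j)})$. The map that $\alpha_S$
induces on the $j$th graded pieces is injective for $j\geq1$, because
$v\nmid\lambda$. Its cokernel therefore has order $q^{d(S)}$. For $j=0$ the
cokernel has order $O(q^{d(S)})$. Extending $\chi$ from $T^{(j+1)}$ to $T^{(j)}$
one step at a time, we find that
\begin{equation}\label{chain}
\text{the number of $\chi$ with a given sequence $(S_j)$ is }
O\Big(\prod_jq^{d(S_j)}\Big).
\end{equation}

By \eqref{gap}, each non-empty $S_j$ has $q^{d(S_j)-\sigma|S_j|}\leq q^{-3/4}$.
So the characters with $S_1\neq\varnothing$ contribute
$\ll\sum_{J\geq2}(2^mq^{-3/4})^J\ll q^{-3/2}$. The others are characters of
$T(f)$. The trivial one contributes $1$. By \eqref{gap}, the non-trivial ones
with $S_0\notin\Sigma$ contribute $O(q^{-1-3/(4m)})$.

Now let $S\in\Sigma$ be $G_v$-stable. The characters of $T(f)$ with
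$S_0\subseteq S$ are those of $T(f)/\alpha_S(T_S(f))$. By orthogonality, the sum
of $\chi(x)$ over them is
\[
\frac{|T(f)|}{|T_S(f)|}\,n_v(S,x)=n_v(S,x)q^{d(S)}+O(q^{d(S)-1}).
\]
If $\varnothing\neq S_0\subsetneq S$, then $d(S_0)+1\leq A|S_0|<d(S)+1$. By
\eqref{chain} there are $O(q^{d(S)-1})$ such characters. Removing these and the
trivial character gives the stated coefficient of $q^{-s|S|}$, with error
$O(q^{d(S)-1})$. That error contributes $O(q^{-7/4})$.
\end{proof}

\section{Global theory}

\subsection{Units}\label{s:units}
In this subsection $r$ is arbitrary. Let $H=\prod_vH_v$ and
$H_\infty=\prod_{v\mid\infty}H_v$. Then $U=T(k)\cap H$. By Dirichlet's theorem
for $K$, it is finitely generated and discrete in $H_\infty$. Fix a basis
$\epsilon_1,\dots,\epsilon_\varrho$ of $U$ modulo torsion. For
$x=\zeta\epsilon_1^{l_1}\cdots\epsilon_\varrho^{l_\varrho}$ with $\zeta$ torsion,
and for $y\in\R^\varrho$, put
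\[
\|x\|=1+\max_i|l_i|,\qquad
\theta_y(x)=e^{2\pi i(l_1y_1+\dots+l_\varrho y_\varrho)}.
\]

The open subgroup $H/U$ of $T(\A)/T(k)$ has finite index \cite{Ono}. So
restriction maps $\cA(T)$ onto $U^\perp\subset H^\wedge$ with finite kernel. By
Lemma \ref{cond} the conductor is a function on $H^\wedge$, and we may regard
$\nu$ as a Haar measure on $U^\perp$. Give $H^\wedge/U^\perp=U^\wedge$ its Haar
probability measure $d\theta$. Scale the archimedean measures so that the product
measure $d\chi$ on $H^\wedge$ is $d\nu\,d\theta$. For $\theta\in U^\wedge$ and
any extension $\tilde\theta$ of $\theta$ to $H$, put
\[
N_\theta(X)=\nu(\{\chi\in U^\perp:\fc(\chi\tilde\theta)\leq X\}),\qquad
N^*(X)=\int_{U^\wedge}N_\theta(X)\,d\theta=\int_{\fc(\chi)\leq X}d\chi .
\]

\begin{lemma}\label{shift}
We have $N(X/C)\leq N^*(X)\leq N(CX)$. Moreover
$N(Xe^{-C\eta})\leq N_{\theta_y}(X)\leq N(Xe^{C\eta})$ whenever
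$\max_i|y_i|\leq\eta$.
\end{lemma}
\begin{proof}
The map $H_\infty^\wedge\to U^\wedge$ is an open surjection onto a compact group.
So we may take all the $\tilde\theta$ in one compact subset of $H_\infty^\wedge$.
Then $\fc(\chi\tilde\theta)\asymp\fc(\chi)$ by Lemma \ref{cond}(2), which gives
the first claim.

Let $v$ run over the archimedean places and $\beta$ over a basis of
$(X^*)^{G_v}$. The functions $\log|\beta|_v$ define a proper homomorphism from
$H_\infty$ to a real vector space. The images of the $\epsilon_i$ are therefore
linearly independent. Hence $\theta_y$ extends to a product of characters
$|\beta|_v^{it}$ with each $t\ll\eta$, and Lemma \ref{cond}(2) gives the second
claim.
\end{proof}

\subsection{Global conductor zeta function}\label{s:Euler}
Assume again that $r|_{\widehat T}$ is faithful. By Lemmas \ref{conv} and
\ref{unram},
\[
Z(s,x):=\int_{H^\wedge}\chi(x)\fc(\chi)^{-s}d\chi=\prod_vZ_v(s,x)
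\qquad(x\in U)
\]
converges absolutely for $\sigma>A$. Fix a finite set $\mathcal B\subset X^*$
that contains a basis of every $\Lambda_S^\perp$. Let $\cE(x)$ be the finite set
of good places lying below a prime of $K$ that divides $\beta(x)-1$, for some
$\beta\in\mathcal B$ with $\beta(x)\neq1$. We call these places
\emph{exceptional}, and put
\[
W(x,\delta)=\sum_{v\in\cE(x)}q_v^{m\delta-1}.
\]

\begin{proposition}\label{Euler}
The function $(s-A)^bZ(s,x)$ extends holomorphically to $\sigma>A-\delta_0$.
Uniformly for $x\in U$, $0<\delta<\delta_0$ and $A-\delta\leq\sigma\leq A+1$,
\[
(s-A)^bZ(s,x)\ll|s|^Ce^{CW(x,\delta)}.
\]
The pole of $Z(s,1)$ at $s=A$ has order exactly $b$.
\end{proposition}
\begin{proof}
Let $\Omega_S=\alpha_S^{-1}(x)\subset T_S(\overline k)$. This set is empty or a
coset of $\ker\alpha_S$, and it is non-empty if $d(S)=0$. Let $V_S$ be the space
of complex functions on $\Omega_S$, taken modulo constants if $d(S)=0$. For
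$0\leq d\leq n$, the group $G_k$ acts on
$V_d=\bigoplus_{S\in\Sigma,\,d(S)=d}V_S$. We compare $Z(s,x)$ with the product of
Artin $L$-functions
\[
L(s,x)=\prod_dL\big(\tfrac{d+1}As-d,\,V_d\big).
\]

There is a homomorphism $X_*\to\Lambda_S$ which is multiplication by $\lambda$ on
$\Lambda_S$. So each $y\in\Omega_S$ has
$y^\lambda\in\Lambda_S\otimes\cO_K^\times$. Its coordinates are thus units of the
number field $K'=K((\cO_K^\times)^{1/\lambda})$, which is Galois over $k$ and
unramified at the good places. The $V_d$ are representations of $\Gal(K'/k)$ of
bounded dimension. Hence only finitely many functions $L(s,x)$ occur as $x$
varies.

If $\Omega_S\neq\varnothing$, then $V_S$ is a direct sum of eigenlines for
$\ker\alpha_S$. There is one line for each character, the trivial character being
omitted if $d(S)=0$. The group $G_k$ permutes these lines. By \eqref{kernel},
evaluation at $\zeta_\lambda$ identifies the set of all the lines with a subset
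of $\widetilde\Sigma_0$, with the action \eqref{action}. Each orbit of lines
spans a representation induced from a character. So $L(s,x)$ is a product of at
most $b$ Hecke $L$-functions of characters of finite order, whose arguments equal
$1$ at $s=A$. It follows that $(s-A)^bL(s,x)$ is entire and of polynomial growth
in vertical strips. If $x=1$, the characters of $\Omega_S=\ker\alpha_S$ span the
lines and are themselves permuted by $G_k$. Thus $L(s,1)$ is a product of exactly
$b$ Dedekind zeta functions.

Let $v$ be good, let $\mathrm{Fr}\in\Gal(K'/k)$ be a Frobenius element above the
chosen place of $K$, and let $S\in\Sigma$ be $G_v$-stable. If
$\Omega_S\neq\varnothing$, then by \eqref{kernel} reduction maps $\Omega_S$
bijectively onto the corresponding fiber in $T_S(\overline f)$. So $n_v(S,x)$ is
the number of fixed points of $\mathrm{Fr}$ on $\Omega_S$. If
$\Omega_S=\varnothing$, then $\beta(x)\neq1$ for some
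$\beta\in\mathcal B\cap\Lambda_S^\perp$, and so $n_v(S,x)=0$ unless $v\in\cE(x)$.
For $v\notin\cE(x)$, the terms with $d(S)=d$ in Lemma \ref{unram} therefore add
up to $\Tr(\mathrm{Fr}\mid V_d)\,q^{d-(d+1)s/A}$. For $\sigma\geq A-\delta$ we get
\[
Z_v(s,x)L_v(s,x)^{-1}=\begin{cases}
1+O(q^{-1-1/(2m)})&\text{if }v\notin\cE(x),\\
1+O(q^{m\delta-1})&\text{if }v\in\cE(x).
\end{cases}
\]
By Lemma \ref{conv}, the finitely many other places give bounded holomorphic
factors. So $Z(s,x)/L(s,x)$ is holomorphic and $O(e^{CW(x,\delta)})$. At
$(s,x)=(A,1)$ it is an absolutely convergent product of non-zero factors.
\end{proof}

\subsection{Exceptional places}
The second part of the next lemma is in the spirit of Erd\H os's work \cite{E71}
on the divisors of $2^n-1$.

\begin{lemma}\label{exc}
Let $Y$ be large, $\|x\|\leq Y$ and $0<\delta<\delta_0$.
\begin{enumerate}
\item We have $W(x,\delta)\ll Y^{m\delta}\log\log Y$.
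\item If $\varrho=1$ and $6m\delta\log\log Y\leq1$, then
$W(x,\delta)\ll(\log\log Y)^C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebraic integer $\beta(x)-1$ has norm at most $e^{CY}$, so $\cE(x)$ has
$O(Y)$ elements. Those with $q_v>Y$ contribute $O(Y^{m\delta})$, and Mertens'
theorem bounds the rest. This proves (1).

For (2), put $\vartheta=1/\log\log Y$. After summing over dyadic ranges, it
suffices to show that
\begin{equation}\label{few}
\#\{v\in\cE(x):q_v\leq Q\}\ll Q^{1-\vartheta/3}(\log\log Y)^C.
\end{equation}
This is trivial for $Q\leq(\log Y)^2$, so let $Q$ be larger. If $\beta(x)$ is a
root of unity, then $\beta$ accounts for $O(1)$ places. Otherwise
$x=\zeta\epsilon_1^{l_1}$ with $l_1\neq0$, and $\beta(\epsilon_1)$ is not a root
of unity. Put $l=|l_1|\cdot\#U_{\rm tors}\ll Y$. Modulo a prime above $v$ that
divides $\beta(x)-1$, the order $o$ of $\beta(\epsilon_1)$ divides both $l$ and
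$q_v^{|G|}-1$.

Since $\beta(\epsilon_1)^o-1$ has $O(o)$ prime factors, there are $O(Q^{2/3})$
places with $o\leq Q^{1/3}$. Any larger $o$ has a divisor $t>Q^{1/3}$ which is
prime or at most $Q$. The congruence $q^{|G|}\equiv1\pmod t$ has at most
$2|G|^{\omega(t)}$ solutions, where $\omega$ counts prime factors. So the left
side of \eqref{few} is
\[
\ll Q^{2/3}+\omega(l)+\sum_{t\mid l,\ t>Q^{1/3}}|G|^{\omega(t)}\frac Qt
\ll Q^{1-\vartheta/3}\prod_{p\mid l}(1+Cp^{\vartheta-1}),
\]
since $\omega(l)\ll\log Y\leq Q^{1/2}$. As in (1),
$\sum_{p\mid l}p^{\vartheta-1}\ll(\log Y)^\vartheta\log\log\log Y$. Since
$(\log Y)^\vartheta=e$, this proves \eqref{few}.
\end{proof}

\section{Final counting}

\subsection{A smoothed count}\label{s:smooth}
Proposition \ref{Euler} gives $N^*(X)\leq X^\sigma Z(\sigma,1)\ll X^A(\log X)^b$,
on taking $\sigma=A+1/\log X$. By Lemma \ref{shift},
\begin{equation}\label{apriori}
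N(X)\ll X^A(\log X)^b.
\end{equation}

We use a classical bump function \cite[\S1.3]{Ho}. Let $\phi$ be the convolution
of the uniform probability densities on $[-j^{-3/2}/3,\,j^{-3/2}/3]$ for all
$j\geq1$. It is a smooth even probability density supported in $[-1,1]$. Its
Fourier transform $\hat\phi(t)$ is a product of factors of modulus at most $1$.
For large $|t|$, at least $c|t|^{2/3}$ of them have modulus at most $1/2$. Thus
$\hat\phi(t)\ll\exp(-c|t|^{2/3})$. For small $\eta>0$ put
\[
\widetilde N(X)=\int_\R\int_{\R^\varrho}N_{\theta_{\eta y}}(Xe^{\eta u})\,
\phi(y_1)\cdots\phi(y_\varrho)\phi(u)\,dy\,du.
\]
By Lemma \ref{shift},
\begin{equation}\label{sandwich}
N(Xe^{-C\eta})\leq\widetilde N(X)\leq N(Xe^{C\eta}).
\end{equation}

The image of the measure $\prod_i\phi(y_i)\,dy$ under $y\mapsto\theta_{\eta y}$
has Fourier coefficients $w(x)=\prod_i\hat\phi(\eta l_i)$. These are summable, so
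that image is $\sum_xw(x)\theta(x)\,d\theta$. Put
$\Phi(s)=\int\phi(u)e^{us}du$. Mellin inversion now gives
\begin{equation}\label{Mellin}
\widetilde N(X)=\sum_{x\in U}\frac{w(x)}{2\pi i}
\int_{(A+1)}Z(s,x)\Phi(\eta s)X^s\frac{ds}s .
\end{equation}
For every $j$ we have $\Phi(\eta s)\ll_j(\eta|s|)^{-j}$ in vertical strips. Move
the contour to $\sigma=A-\delta$, where $0<\delta<\delta_0$. By Proposition
\ref{Euler}, the residues add up to $X^A$ times a polynomial in $\log X$ of
degree less than $b$, and the remainder is
\begin{equation}\label{rem}
\ll X^{A-\delta}\delta^{-b}\eta^{-C}\sum_{x\in U}|w(x)|e^{CW(x,\delta)}.
\end{equation}
Let $Y=\eta^{-4}$. If $\|x\|>Y$, then $w(x)\ll\exp(-c\|x\|^{1/2})$, while
$W(x,\delta)\ll\|x\|^{1/3}$ by Lemma \ref{exc}(1). These terms contribute $O(1)$
to the sum in \eqref{rem}, which also justifies summing the residues. There are
$O(Y^\varrho)$ other terms.

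Let $h$ be large and let $\kappa>0$ be a small constant. Choose
\[
\eta=\eta(h)=e^{-\kappa\delta h},\qquad
\delta=\delta(h)=\begin{cases}
\delta_0/2&\text{if }\varrho=0,\\
1/(6m\log h)&\text{if }\varrho=1,\\
(h^{-1}\log h)^{1/2}&\text{if }\varrho\geq2.
\end{cases}
\]
For $\|x\|\leq Y$, the finiteness of $U$ in the first case and Lemma \ref{exc} in
the other two show that $W(x,\delta)$ is $O(1)$, $O((\log h)^C)$ and
$O(h^{4m\kappa}\log h)$ respectively. In each case it is $o(\delta h)$. So for
$\log X\geq h/2$, the bound \eqref{rem} is at most
$X^A\exp((-\frac12+C\kappa+o(1))\delta h)$. Fixing $\kappa$ small enough, we
obtain a polynomial $P_h$ of degree less than $b$ such that
\begin{equation}\label{smoothed}
e^{-Au}\widetilde N(e^u)=P_h(u)+O(\eta)\qquad(u\geq h/2).
\end{equation}

\subsection{Proof of Theorems \ref{MT1} and \ref{MT2}}\label{s:end}
All norms on the space of polynomials of degree less than $b$ are equivalent. We
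use this twice, in the variable $u/h$. First, \eqref{apriori}, \eqref{sandwich}
and \eqref{smoothed} give $P_h\ll h^b$ on $[h/2,5h]$, and so $P_h'\ll h^{b-1}$
there. Using \eqref{sandwich} again,
\[
e^{-Au}N(e^u)=P_h(u)+O(\eta(h)h^b)\qquad(h\leq u\leq4h).
\]
Second, this shows that $P_{2h}-P_h\ll\eta(h)h^b$ on $[2h,4h]$, and so on
$[0,4h]$. Let $h$ run through the powers of $2$. The bounds $\eta(h)h^b$ decay
faster than geometrically. Hence $P_h$ converges to a polynomial $P$ of degree
less than $b$, and $P-P_h\ll\eta(h)h^b$ on $[0,4h]$. For $h\leq\log X<2h$ we have
$\delta h\asymp\mathcal L(X)$, and the asymptotic formula follows.

If the coefficient of $u^{b-1}$ in $P$ vanished, Lemma \ref{shift} would give
$N^*(X)=o(X^A(\log X)^{b-1})$. Then
\[
Z(\sigma,1)=\sigma\int_1^\infty N^*(X)X^{-\sigma-1}dX=o\big((\sigma-A)^{-b}\big)
\qquad(\sigma\to A^+),
\]
contrary to Proposition \ref{Euler}. So $P\neq0$ and $\deg P=b-1$.

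Finally, suppose that $r|_{\widehat T}$ is not faithful. Then some surjection
$\pi:X_*\to\Z/p\Z$, with $p$ prime, vanishes on $M$. Infinitely many finite
places $v\nmid p$ split completely in $K(\zeta_p)$. At such a place
$H_v=X_*\otimes\cO_v^\times$, and $\cO_v^\times$ has a character $\xi$ of order
$p$. The character $\mu\otimes u\mapsto\xi(u)^{\pi(\mu)}$ of $H_v$ is
non-trivial, and has conductor $1$ by Lemma \ref{cond}. So infinitely many
characters of $\prod_{v\nmid\infty}H_v$ have the same conductor, and
$N^*(X)=\infty$ for large $X$. By Lemma \ref{shift} the same holds for $N(X)$.
\qed

\section{Limits to the error term}\label{s:limits}
Let $k$ be totally real of degree $g$, with $T=\Gm$ and $r=\mathrm{id}$. Then
$\Sigma=\{M\}$ and $T_M$ is trivial. For $x\neq1$ we have $L(s,x)=1$, so $Z(s,x)$
has no pole. Hence $P=\frac12\operatorname{Res}_{s=2}Z(s,1)$. The term $x=1$ of
\eqref{Mellin} is a smoothing of $N^*$. Treating it as in the case $\varrho=0$,
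we get $N^*(X)=PX^2+O(X^{2-c_0})$ for some $0<c_0\leq1/2$.

\subsection{The contribution of one unit}
As in \cite[\S4.2.4]{P}, we use the positivity of an archimedean Fourier
transform. Here it shows that different units cannot cancel one another.

\begin{proposition}\label{lower}
Let $R:[1,\infty)\to[1,\infty)$ be non-decreasing, with $R(X)X^{-c_0}$
non-increasing. Suppose that $N(X)=PX^2+O(X^2/R(X))$. Let $x\neq1$ be a totally
positive unit and $Q\geq1$. If $J$ prime ideals with norm in $(Q,3Q]$ divide
$x-1$, then
\[
R(Q^j)\ll\|x\|^{2g}(12jQ/J)^j\qquad(1\leq j\leq J),
\]
with a constant independent of $x,Q,J,j$.
\end{proposition}
\begin{proof}
Let $\Psi(y)=\int_{u_1\cdots u_g=y}e^{-u_1-\dots-u_g}\,d^\times u$, where the
$u_i$ are positive and $d^\times u=\prod_{i<g}du_i/u_i$. This is a decreasing
function with Mellin transform $\Gamma(s)^g$. For $X\geq1$ and $\chi\in H^\wedge$
put $E(\chi)=\sum_\fa\Psi(\fc(\chi)\rN\fa/X)$, the sum being over non-zero
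integral ideals. The hypotheses give $(N-N^*)(Xy)\ll(y^{3/2}+y^2)X^2/R(X)$ for
all $y>0$. Therefore
\begin{equation}\label{diff}
\int_{U^\perp}E\,d\nu-\int_{H^\wedge}E\,d\chi
=\sum_\fa\int_0^\infty(N-N^*)\Big(\frac{Xy}{\rN\fa}\Big)|d\Psi(y)|
\ll\frac{X^2}{R(X)}.
\end{equation}

Index the $u_i$ by the real places. Let
$E_{\fq,u}(\chi)=\prod_{v\mid\infty}e^{-u_v\fc_v(\chi)}$ if the conductor ideal
of $\chi$ divides $\fq$, and let $E_{\fq,u}(\chi)=0$ otherwise. Then
$E=\sum_\fq\int_{\prod u_v=\rN\fq/X}E_{\fq,u}\,d^\times u$. At a real place, the
character $\operatorname{sgn}^a|\cdot|^{it}$ with $a\in\{0,1\}$ has conductor
$1+\sqrt{a+t^2}$. So the Fourier transform of $E_{\fq,u}$ at a unit $z$ is a
fixed positive multiple of
\[
\varphi(\fq)\mathbf 1_{\fq\mid z-1}\prod_{v\mid\infty}e^{-u_v}
\big(p_0+\operatorname{sgn}(z_v)p_1\big)(u_v,\log|z_v|),\qquad
p_a(u,y)=\int_\R e^{-u\sqrt{a+t^2}+ity}dt.
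\]
The function $\tau\mapsto e^{-u\sqrt\tau}$ is the Laplace transform of a positive
measure, and Gaussians have positive Fourier transforms. Hence
$0\leq p_1\leq p_0=2u/(u^2+y^2)$.

Integrating $E_{\fq,u}$ over the cosets of $U^\perp$ thus gives a function on
$U^\wedge$ with non-negative Fourier coefficients. It is continuous, because
small archimedean twists change $E_{\fq,u}$ by a factor uniformly close to $1$.
So it is the sum of its Fourier series. It follows that the left side of
\eqref{diff} is a sum of non-negative terms indexed by the units $z\neq1$. Keep
only $z=x$, the $\fq$ with $X\leq\rN\fq<2X$, and the $u$ with all $u_v\asymp1$.
This gives
\[
\sum_{\substack{\fq\mid x-1\\X\leq\rN\fq<2X}}\frac{\varphi(\fq)}{\rN\fq^2}
\ll\frac{\|x\|^{2g}}{R(X)}.
\]
There are at least $(J/j)^j$ squarefree products $\fq$ of $j$ of the given
primes. Each has $\varphi(\fq)/\rN\fq^2\geq(6Q)^{-j}$, and their norms lie in at
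most $2^j$ intervals $[X,2X)$ with $X\geq Q^j$. The proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{MT3}}
For (1) we follow Erd\H os's construction \cite{E56} of moduli with small
exponent. Suppose that all three fields admit $R(X)=X^{3\eps}$, where
$0<3\eps\leq c_0$. Every prime $p>3$ splits in one of them. By (S), for each
large $Q$ one of the fields has $J=Q^{1-o(1)}$ split primes $p\in(Q,3Q]$ such
that $p-1$ has no prime factor above $Q^\eps$. The least common multiple $l$ of
these $p-1$ is even, and $\log l\leq Q^\eps\log3Q$. The unit $x=\epsilon_1^l$ is
totally positive and congruent to $1$ modulo each $p$. Take
$j=\lceil Q^{2\eps}\rceil$, so that $\|x\|=Q^{o(j)}$. Proposition \ref{lower}
gives $Q^{3\eps j}\ll Q^{(2\eps+o(1))j}$, a contradiction.

For (2), take $R(X)=\exp(c(\log X)^{3/5}(\log\log X)^{-1/5})$ for large $X$, and
constant before that. Suppose that $J>Q\exp(-(\log Q)^{1/6})$, and let
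$j=\lceil\log Q\rceil$. Since $\|x\|\ll Q^{10}$, taking logarithms in Proposition
\ref{lower} gives $(\log Q)^{6/5-o(1)}\ll(\log Q)^{7/6}$. This is false for large
$Q$. \qed

\begin{thebibliography}{99}
\bibitem{Al} B. Alberts, \emph{Power savings for counting (twisted) abelian
extensions of number fields}, arXiv:2402.03475.

\bibitem{BP} E. H. Brooks and I. Petrow, \emph{Counting automorphic forms on norm
one tori}, arXiv:1606.05367.

\bibitem{BLM} F. Brumley, D. Lesesvre and D. Mili\'cevi\'c, \emph{Conductor zeta
function for the $\mathrm{GL}(2)$ universal family}, arXiv:2105.02068.

\bibitem{E56} P. Erd\H os, \emph{On pseudoprimes and Carmichael numbers}, Publ.
Math. Debrecen \textbf{4} (1956), 201--206.

\bibitem{E71} P. Erd\H os, \emph{On the sum $\sum_{d\mid2^n-1}d^{-1}$}, Israel J.
Math. \textbf{9} (1971), 43--48.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential
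operators I}, Springer, 1983.

\bibitem{La} R. P. Langlands, \emph{Representations of abelian algebraic groups},
Pacific J. Math. \textbf{181} (1997), 231--250.

\bibitem{Ono} T. Ono, \emph{Arithmetic of algebraic tori}, Ann. of Math. (2)
\textbf{74} (1961), 101--139.

\bibitem{OAI} OpenAI, \emph{Weighted dilation graphs, smooth shifted primes and
totient fibers}, preprint, 24 September 2026,
\url{https://github.com/openai/math}.

\bibitem{P} I. Petrow, \emph{The Weyl law for algebraic tori}, J. Eur. Math. Soc.
\textbf{26} (2024), 2441--2532. Numbering as in arXiv:1808.09991.

\bibitem{SST} P. Sarnak, S. W. Shin and N. Templier, \emph{Families of
$L$-functions and their symmetry}, in Families of automorphic forms and the trace
formula, Springer, 2016, 531--578.

\bibitem{Serre} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics
67, Springer, 1979.

\bibitem{Tate} J. Tate, \emph{Number theoretic background}, Proc. Sympos. Pure
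Math. \textbf{33}, Part 2 (1979), 3--26.

\bibitem{Yu} J.-K. Yu, \emph{On the local Langlands correspondence for tori},
Fields Inst. Monogr. \textbf{26} (2009), 177--183.
\end{thebibliography}
\end{document}
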